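\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RV}{\mathcal{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\T}{T_\infty^+}

\begin{document}

\title{A short proof of the speeds of explosion of nonlinear CSBPs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Li, Foucart and Zhou described the size of a nonlinear continuous-state
branching process just before it explodes, for a branching mechanism and a rate
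function that vary regularly with indices $\alpha$ and $\beta$. We derive their
three regimes from Karamata's theorems and one elementary identity for
exponential functions of the parent L\'evy process. The proof needs no scale
functions, ladder processes or zero-one laws. In the two regimes with
$\beta>\alpha$ we obtain exactly their statements. In the critical regime
$\beta=\alpha$ the linear renormalisation that they state is false. We give
counterexamples and prove the corrected statement. Their integral test for
explosion follows from the same identity.

\section{Introduction and main results}\label{sec:intro}

A continuous-state branching process (CSBP) models the mass of a randomly
reproducing population. When the offspring law has a heavy enough tail, this
mass can become infinite in finite time; see Grey \cite{Grey}. In a
\emph{nonlinear} CSBP the total reproduction rate is a general function of the
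mass, and this function can also cause explosion. Li, Foucart and Zhou
\cite{LFZ} studied how large such a process is shortly before it explodes. The
aim of this note is a short proof of their main theorem.

Let $\xi$ be a L\'evy process without negative jumps that drifts to $+\infty$.
Its law when started at $x$ is $\P_x$, and its Laplace exponent $\psi$, the
\emph{branching mechanism}, is given by
\begin{equation}\label{eq:laplace}
\E_x\big[e^{-\lambda\xi(s)}\big]=e^{-\lambda x+s\psi(\lambda)},
\qquad \lambda,s\ge0 .
\end{equation}
Put $\tau_a^-:=\inf\{s>0:\xi(s)<a\}$ and $\tau_y^+:=\inf\{s>0:\xi(s)>y\}$. The
\emph{rate function} $R:(0,\infty)\to(0,\infty)$ is measurable, with $R$ and
$1/R$ locally bounded. The nonlinear CSBP is
\[
X(t):=\xi\big(\eta^{-1}(t)\big)\quad\text{for }t<\eta(\tau_0^-),
\qquad\text{where}\quad \eta(s):=\int_0^s\frac{\dd u}{R(\xi(u))}.
\]
From time $\eta(\tau_0^-)$ on, $X$ stays at $0$ if $\tau_0^-<\infty$ and at
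$\infty$ otherwise. Write $T_y^+$ for its first passage time above $y$, and $\T$
for the time at which it reaches $\infty$. Thus $\T=\eta(\infty)$ on the survival
event $S:=\{\tau_0^-=\infty\}$, and $\T=\infty$ off $S$.

Power rate functions were studied by Li \cite{Li}, and a discrete model by Pakes
\cite{Pakes}. Li and Zhou \cite{LZ} obtained the speed of explosion when $\xi$
has a finite mean, and the step taken in \cite{LFZ} was to allow an infinite
mean. For the finiteness of perpetual integrals such as $\eta(\infty)$, see
\cite{EM,DK,KS,PLZ}. More recently, Harris, Johnston and Pardo \cite{HJP} have
described Galton--Watson trees near explosion. They use the branching property,
which is lost when $R$ is not linear. We know of no proof of the general result
other than the one in \cite{LFZ}.

Let $p:=\inf\{\lambda>0:\psi(\lambda)>0\}\in(0,\infty]$. We work with the
positive functions
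\[
\Phi(\lambda):=-\psi(\lambda)\quad(0<\lambda<p),
\qquad V(y):=\frac1{\Phi(1/y)}\quad(y>1/p).
\]
We begin with the test for explosion, although the main theorem will not depend
on it.

\begin{thm}[Explosion criterion]\label{thm:test}
Let $R$ be nondecreasing and unbounded, and let $x>0$. If
\begin{equation}\label{eq:test}
\int^\infty V(y)\,\dd\Big(-\frac1{R(y)}\Big)<\infty,
\end{equation}
then $\{\T<\infty\}=S$ holds $\P_x$-a.s. Otherwise $\P_x(\T<\infty)=0$. If
instead $R$ is regularly varying at $\infty$ with positive index, the same holds
with \eqref{eq:test} replaced by
\begin{equation}\label{eq:E}
\mathcal E:=\int^\infty\frac{V(y)}{yR(y)}\,\dd y<\infty .
\end{equation}
\end{thm}

\begin{rmk}
This is the test of \cite[Theorem 1.1 and Corollary 1.1]{LFZ}, without the
growth restriction on $R$ imposed there. Unboundedness is left implicit in
\cite{LFZ}; a bounded $R$ never gives explosion. A test of this kind for general
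L\'evy processes is due to Erickson and Maller \cite{EM}.
\end{rmk}

Let $\RV_\rho$ denote the class of regularly varying functions of index $\rho$.
The speed of explosion is studied under the assumption
\begin{center}
$\mathbb H$:\quad $-\psi\in\RV_\alpha$ at $0$ and $R\in\RV_\beta$ at $\infty$,
where $0\le\alpha\le1$ and $\beta>0$.
\end{center}
If also $\mathcal E<\infty$, then $\delta:=\beta-\alpha\ge0$, and
\[
\varphi(x):=\int_x^\infty\frac{V(y)}{yR(y)}\,\dd y,\qquad x>1/p,
\]
decreases continuously and strictly to $0$. So $\varphi^{-1}(t)$ is defined for
small $t>0$. Two random variables enter the limits.
\begin{itemize}
\item We put $\chi_1:=1$. For $0<\alpha<1$, the variable $\chi_\alpha\ge1$ has
tail
\begin{equation}\label{eq:chi}
\P(\chi_\alpha>z)=\frac{\sin\alpha\pi}{\pi}\int_0^1u^{\alpha-1}(z-u)^{-\alpha}\,\dd u,
\qquad z\ge1 .
\end{equation}
\item The variable $\varrho=\varrho_{\alpha,\beta}\ge0$ is determined by its
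moments
\begin{equation}\label{eq:rho}
\E[\varrho^n]=c_n:=\prod_{k=1}^n\frac{\Gamma(k\delta+1)}{\Gamma(k\delta+\alpha)},
\qquad n\ge0 .
\end{equation}
\end{itemize}

\begin{thm}[Speeds of explosion]\label{thm:speed}
Suppose that $\mathbb H$ holds and $\mathcal E<\infty$. The following limits hold
under $\P_1(\cdot\,|\,\T<\infty)$ as $t\to0+$.
\begin{enumerate}
\item If $\beta>\alpha>0$, then, with $\chi_\alpha$ and $\varrho_{\alpha,\beta}$
independent,
\[
\frac{X(\T-t)}{\varphi^{-1}(t)}\Rightarrow
\frac{\varrho_{\alpha,\beta}^{1/(\beta-\alpha)}}{\chi_\alpha}.
\]
\item If $\beta=\alpha>0$, then
\[
\frac{\varphi\big(X(\T-t)\big)}{\Gamma(\alpha)\,t}\to1\quad\text{in probability}.
\]
\item If $\beta>\alpha=0$, then, with $\Lambda$ uniform on $(0,1)$,
\[
\frac{\psi\big(1/X(\T-t)\big)}{\psi\big(1/\varphi^{-1}(t)\big)}\Rightarrow\frac1\Lambda .
\]
\end{enumerate}
\end{thm}

\begin{rmk}[A correction]\label{rmk:correction}
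Cases 1 and 3 are those of \cite[Theorem 1.2]{LFZ}, with the same hypotheses.
Case 2 is stated there as
\begin{equation}\label{eq:false}
X(\T-t)\big/\varphi^{-1}\big(\Gamma(\alpha)t\big)\to1\quad\text{in probability}.
\end{equation}
We do not prove \eqref{eq:false}, because it is false. By Proposition
\ref{prop:false}, it fails in every example with $\alpha=\beta<1$, and it fails
for nondecreasing classical CSBPs with $\alpha=\beta=1$. The argument in
\cite{LFZ} ends by applying $\varphi^{-1}$ to an asymptotic equivalence, which is
not allowed when $\varphi$ is slowly varying. Case 2 above is the statement
before that last step.
\end{rmk}

We keep the plan of \cite{LFZ}, which is to split the path at a high level and
to combine the overshoot with the moments of the remaining time. Nearly all the
work there goes into these two ingredients. The moments come from the potential
density of the killed process, written with scale functions and estimated
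separately for $\beta>\alpha$ and $\beta=\alpha$. The overshoot comes from the
ladder height process, through a double Laplace transform when $\alpha>0$ and an
analysis of the ladder L\'evy measure when $\alpha=0$. Subordinators form a
separate case throughout.

Here both ingredients come from the fact that the potential operator of $\xi$
multiplies $e^{-\lambda x}$ by $1/\Phi(\lambda)$. A regularly varying function of
negative index is equivalent to a mixture of such exponentials, and the potential
of the mixture is explicit. This gives all the moments, in all three regimes, by
one computation (Lemmas \ref{lem:potential} and \ref{lem:time}). The same
identity, stopped on leaving $[0,y]$, gives the overshoot for every $\alpha$,
already conditioned on survival. Exponential mixtures have been used in this
subject before. Pakes \cite{Pakes} considers rates whose reciprocals form a
Hausdorff moment sequence, and the gamma integral for pure powers appears in
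\cite{Li} and in the appendix of \cite{LFZ}; see also \cite{PLZ}. Our observation
is that regular variation always supplies a suitable mixture.

Section \ref{sec:prelim} contains the basic identity and the textbook results
that we use. Section \ref{sec:proofs} contains the proofs and, at its end, the
counterexamples to \eqref{eq:false}.

\medskip
\noindent\textbf{Notation}: We write $f\sim g$ if $f/g\to1$, and $\Rightarrow$
for convergence in law. Regular variation is at $\infty$ unless stated otherwise.
The Laplace transform of a measure $\mu$ is
$\hat\mu(x):=\int e^{-xu}\mu(\dd u)$. The running suprema of $\xi$ and $X$ are
$\bar\xi$ and $\bar X$. We put
\[
\Q:=\P_1(\cdot\,|\,S),\qquad Z_y:=\xi(\tau_y^+),
\]
and write $\Q[\,\cdot\,]$ for expectation under $\Q$. Quantities such as
$\varphi(X(\T-t))$ are defined on events whose probability tends to one, which is
enough for our limits.

\section{Preliminaries}\label{sec:prelim}

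\subsection{Spectrally positive L\'evy processes and exponential functions}

The function $\Phi$ is concave and positive on $(0,p)$, with $\Phi(0+)=0$. We fix
$q\in(0,p)$ such that $\Phi$ is strictly increasing on $(0,q]$. Then $V$
increases continuously and strictly to $\infty$ on $[1/q,\infty)$.

Let $0<\lambda<p$ and $x\in\mathbb R$. Integrating \eqref{eq:laplace} in $s$
gives the basic identity
\begin{equation}\label{eq:basic}
\E_x\int_0^\infty e^{-\lambda\xi(s)}\,\dd s=\frac{e^{-\lambda x}}{\Phi(\lambda)} .
\end{equation}
If $\sigma$ is a stopping time, the strong Markov property and \eqref{eq:basic}
evaluate the part of the integral after $\sigma$. Subtracting it, we get
\begin{equation}\label{eq:stopped}
\Phi(\lambda)\,\E_x\int_0^\sigma e^{-\lambda\xi(s)}\,\dd s
=e^{-\lambda x}-\E_x\big[e^{-\lambda\xi(\sigma)};\sigma<\infty\big].
\end{equation}

We also use the ruin formula \cite[Theorem 3.12 and Corollary 3.13]{Kyp}
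\begin{equation}\label{eq:ruin}
\P_x(\tau_a^-<\infty)=e^{-p(x-a)},\qquad a<x,
\end{equation}
where $e^{-\infty}=0$. For $x>0$ it shows that $\P_x(S)>0$. Letting
$a\downarrow0$, it also shows that $\inf\xi>0$ a.s.\ on $S$. Hence on $S$ the
clock $\eta$ is finite at finite times, and whether $\eta(\infty)$ is finite
depends only on $R$ near $\infty$.

The next fact is \cite[Lemma 2.1]{LZ}. We include a proof.

\begin{lem}\label{lem:sup}
Almost surely, $\xi(s)\sim\bar\xi(s)$ as $s\to\infty$.
\end{lem}

\begin{proof}
By \eqref{eq:ruin}, the process goes below $n-\sqrt n$ after $\tau_n^+$ with
probability at most $e^{-p\sqrt n}$. By the Borel--Cantelli lemma this happens
for only finitely many integers $n$. For every other $n$, the inequalities
$n<\bar\xi(s)\le n+1$ imply $\xi(s)\ge n-\sqrt n$.
\end{proof}

\subsection{Regularly varying functions}

We need three results from Bingham, Goldie and Teugels \cite{BGT}. All limits
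are as $x\to\infty$.

\begin{itemize}
\item[(R1)] \emph{Uniform convergence} (Theorem 1.5.2). If $h\in\RV_\rho$, then
$h(cx)/h(x)\to c^\rho$ locally uniformly in $c\in(0,\infty)$.
\item[(R2)] \emph{Karamata's theorem} (Propositions 1.5.9b and 1.5.10). Let
$h\in\RV_{-\rho}$ with $\rho\ge0$. If $H(x):=\int_x^\infty h(y)\,\dd y/y$ is
finite for large $x$, as it always is when $\rho>0$, then $H\in\RV_{-\rho}$ and
$h/H\to\rho$.
\item[(R3)] \emph{Karamata's Tauberian theorem} (Theorems 1.7.1 and 1.7.1$'$).
Let $\rho\ge0$, and let $\mu$ be a measure on $[0,\infty)$ with $\hat\mu$ finite
on $(0,\infty)$. Then
\begin{align*}
\mu([0,x])\sim h(x)&\iff\hat\mu(1/x)\sim\Gamma(1+\rho)h(x)
&&\text{for }h\in\RV_\rho,\\
\mu([0,1/x])\sim h(x)&\iff\hat\mu(x)\sim\Gamma(1+\rho)h(x)
&&\text{for }h\in\RV_{-\rho}.
\end{align*}
\end{itemize}

We apply (R1) to random arguments: if $Z/x\Rightarrow\zeta$ with
$0<\zeta<\infty$, then $h(Z)/h(x)\Rightarrow\zeta^\rho$. When $h$ is monotone and
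$\rho\ne0$, the limit $\zeta$ may also take the values $0$ and $\infty$, as one
sees by comparing $h(Z)$ with $h(\varepsilon x)$ and $h(x/\varepsilon)$.

Under $\mathbb H$ we have $V\in\RV_\alpha$. If also $\mathcal E<\infty$, then
$\varphi\in\RV_{-\delta}$ by (R2).

\subsection{The laws of $\chi_\alpha$ and $\varrho_{\alpha,\beta}$}\label{sec:laws}

In \eqref{eq:rho} we have $c_n/c_{n-1}=O(n)$, so $c_n\le K^nn!$ for some $K$. The
method of moments \cite[Section 30]{Bil} therefore applies: random variables
whose moments tend to $(c_n)$ converge weakly to the unique law with these
moments. If $\alpha=\beta$, then $c_n=\Gamma(\alpha)^{-n}$ and
$\varrho=1/\Gamma(\alpha)$. If $\alpha=0$, then $c_n=\beta^nn!$ and $\varrho$ is
exponential with mean $\beta$.

For $0<\alpha<1$, substituting $u=zv$ in \eqref{eq:chi} shows that
$1/\chi_\alpha$ has the $\mathrm{Beta}(\alpha,1-\alpha)$ law. Let $\mathbf e$ be
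an independent standard exponential variable. By the beta--gamma identity,
$\mathbf e/\chi_\alpha$ has the $\mathrm{Gamma}(\alpha)$ law, and this is also
true for $\alpha=1$. Hence, for $0<\alpha\le1$ and $\theta>0$,
\begin{equation}\label{eq:chiLT}
\E\big[1-e^{-\theta\chi_\alpha}\big]=\P(\mathbf e/\chi_\alpha\le\theta)
=\frac{\theta^\alpha}{\Gamma(\alpha)}\int_0^1e^{-\theta v}v^{\alpha-1}\,\dd v .
\end{equation}

The following proposition replaces \cite[Propositions 2.3 and 2.4]{LFZ}. For
subordinators, part (a) is the classical theorem of Dynkin and Lamperti; see
\cite[Chapter III]{Ber}.

\begin{prop}\label{prop:overshoot}
Suppose that $-\psi\in\RV_\alpha$ at $0$. The following hold under $\Q$.
\begin{enumerate}
\item[(a)] If $0<\alpha\le1$, then $Z_y/y\Rightarrow\chi_\alpha$ as $y\to\infty$.
\item[(b)] If $\alpha=0$ and $x,y\to\infty$ with $V(y)/V(x)\to a\in(0,1)$, then
$Z_y/x\Rightarrow\zeta$ in $[0,\infty]$, where $\P(\zeta=\infty)=a$ and
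$\P(\zeta=0)=1-a$.
\end{enumerate}
\end{prop}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:overshoot} (the overshoot)}

Put $\kappa:=\P_1(S)$ and $S_y:=\{\tau_y^+<\tau_0^-\}$. Almost surely $\tau_y^+$
is finite and tends to $\infty$ with $y$, so $S_y$ decreases to $S$. Define a
measure on $[0,\infty)$ by
\[
\UU(B):=\E_1\int_0^{\tau_0^-}\one(\xi(s)\in B)\,\dd s .
\]
There are no negative jumps, so $\xi(\tau_0^-)=0$ when $\tau_0^-<\infty$. Thus
\eqref{eq:stopped} with $\sigma=\tau_0^-$ gives
$\Phi(\lambda)\hat\UU(\lambda)=e^{-\lambda}-(1-\kappa)$, which tends to $\kappa$
as $\lambda\to0$. By (R3),
\begin{equation}\label{eq:U}
\UU([0,y])\sim\frac{\kappa V(y)}{\Gamma(1+\alpha)} .
\end{equation}

Next take $\sigma=\tau_y^+\wedge\tau_0^-$ in \eqref{eq:stopped}, with $y>1$. This
gives
\[
\E_1\big[1-e^{-\lambda Z_y};S_y\big]
=1-e^{-\lambda}+\Phi(\lambda)\,\E_1\int_0^\sigma e^{-\lambda\xi(s)}\,\dd s .
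\]
The last expectation differs from $\int_{[0,y]}e^{-\lambda u}\,\UU(\dd u)$ by at
most the mean time that $\xi$ spends in $(-\infty,y]$ after $\tau_y^+$. Since
$\one(u\le y)\le e^{q(y-u)}$ and $Z_y\ge y$, that mean time is at most
$1/\Phi(q)$ by \eqref{eq:basic}. Therefore, as $y\to\infty$ and $\lambda\to0$ in
any manner,
\begin{equation}\label{eq:over}
\Q\big[1-e^{-\lambda Z_y}\big]
=\frac{\Phi(\lambda)}{\kappa}\int_{[0,y]}e^{-\lambda u}\,\UU(\dd u)+o(1).
\end{equation}

(a) Take $\lambda=\theta/y$ with $\theta>0$, so that
$\Phi(\lambda)\sim\theta^\alpha/V(y)$. By \eqref{eq:U}, the measures
$\UU(y\,\dd v)/(\kappa V(y))$ on $[0,1]$ converge weakly to
$v^{\alpha-1}\dd v/\Gamma(\alpha)$. So \eqref{eq:over} tends to
\eqref{eq:chiLT}, and the Laplace transform of $Z_y/y$ converges to that of
$\chi_\alpha$.

(b) Since $V$ is eventually increasing and slowly varying, $a<1$ forces
$y/x\to0$. Take $\lambda=\theta/x$. Then $\Phi(\lambda)\sim1/V(x)$, and
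$e^{-\lambda u}\to1$ uniformly on $[0,y]$. By \eqref{eq:U}, the limit of
\eqref{eq:over} is $a$ for every $\theta>0$. All moments of positive order of
$e^{-Z_y/x}\in[0,1]$ thus tend to $1-a$, so this variable converges to the
Bernoulli law with mean $1-a$. \qed

\subsection{Proof of Theorem \ref{thm:test} (explosion criterion)}

Let $m$ be the restriction of $\dd(-1/R)$ to $(2/q,\infty)$. It is a finite
measure, and since $R(\infty)=\infty$,
\begin{equation}\label{eq:m}
m((u,\infty))\le1/R(u)\le m([u,\infty)),\qquad u>2/q .
\end{equation}
From $\one(u\le y)\le e^{1-u/y}$, Tonelli's theorem and \eqref{eq:basic}, we get
\[
\E_x\int_0^\infty m([\xi(s),\infty))\,\dd s\le e\int V\,\dd m .
\]
So \eqref{eq:test} implies that $\eta(\infty)<\infty$ a.s.\ on $S$.

For the converse we use the argument behind Jeulin's lemma; compare \cite{DK}. If
$\P_x(\T<\infty)>0$, then by \eqref{eq:m} the event
$B:=\{\int_0^\infty m((\xi(s),\infty))\,\dd s\le K\}$ has probability $b>0$ for
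some finite $K$. For $y>2/q$ we have $\E_x[e^{-2\xi(s)/y}]\le1$, and hence
\[
(1-e^{-1})^2\,\P_x(\xi(s)\ge y)\le\E_x\big[(1-e^{-\xi(s)/y})^2\big]
\le2-2e^{-x/y-s/V(y)} .
\]
So there is $\varepsilon>0$ such that $\P_x(\xi(s)\ge y)\le b/2$ for all large
$y$ and all $s\le\varepsilon V(y)$. Then
\[
K\ge\int m(\dd y)\int_0^\infty\P_x\big(B\cap\{\xi(s)<y\}\big)\,\dd s
\ge\frac{\varepsilon b}{2}\int^\infty V\,\dd m ,
\]
which proves \eqref{eq:test}.

If $R\in\RV_\beta$ with $\beta>0$, then
$1/R(y)\sim\beta\int_y^\infty\dd z/(zR(z))$ by (R2). Replacing $1/R$ by this
decreasing function does not change the event of explosion, and it turns
\eqref{eq:test} into \eqref{eq:E}. \qed

\subsection{Proof of Theorem \ref{thm:speed} (speeds of explosion)}

From here on, $\mathbb H$ holds and $\mathcal E<\infty$.

\subsubsection{The time to explosion from a high level}

Write $Ug(x):=\E_x\int_0^\infty g(\xi(s))\,\dd s$ for the potential operator of
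$\xi$, with no killing. The next lemma takes the place of
\cite[Lemmas 3.1 and 3.3]{LFZ}.

\begin{lem}\label{lem:potential}
Let $g:\mathbb R\to[0,\infty)$ be bounded and measurable, with
$g\in\RV_{-\gamma}$ for some $\gamma>0$, $\gamma\ge\alpha$. Suppose that
$G(x):=\int_x^\infty g(y)V(y)\,\dd y/y$ is finite for large $x$. Then $Ug$ is
bounded on $[0,\infty)$, and
\[
Ug(x)\sim\frac{\Gamma(\gamma-\alpha+1)}{\Gamma(\gamma)}\,G(x)
\qquad\text{as }x\to\infty .
\]
\end{lem}

\begin{proof}
Define two finite measures on $(0,q)$ by
\[
\mu(\dd\lambda):=\frac{g(1/\lambda)}{\Gamma(\gamma)}\,\frac{\dd\lambda}{\lambda},
\qquad
\nu(\dd\lambda):=\frac{\mu(\dd\lambda)}{\Phi(\lambda)} .
\]
Their Laplace transforms are finite on all of $\mathbb R$. Integrating
\eqref{eq:basic} against $\mu$ gives
\[
U\hat\mu=\hat\nu .
\]
By the substitution $y=1/\lambda$ and (R2), we have
$\mu([0,1/x])\sim g(x)/\Gamma(\gamma+1)$. The same substitution gives
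$\nu([0,1/x])=G(x)/\Gamma(\gamma)$ for $x\ge1/q$, and $G\in\RV_{\alpha-\gamma}$
by (R2). So (R3) yields
\[
\hat\mu\sim g
\qquad\text{and}\qquad
\hat\nu\sim\frac{\Gamma(\gamma-\alpha+1)}{\Gamma(\gamma)}\,G .
\]

It remains to replace $\hat\mu$ by $g$. On any half-line $(-\infty,y_0]$, both
$g(y)$ and $\hat\mu(y)$ are at most a constant times $e^{-qy}$. Hence for each
$\varepsilon>0$ there is $C$ such that
\[
|g(y)-\hat\mu(y)|\le\varepsilon\hat\mu(y)+Ce^{-qy}\qquad\text{for all }y\in\mathbb R .
\]
Applying $U$ gives
$|Ug(x)-\hat\nu(x)|\le\varepsilon\hat\nu(x)+Ce^{-qx}/\Phi(q)$. Both claims
follow, since $\hat\nu$ is bounded on $[0,\infty)$ and, by regular variation,
$e^{-qx}=o(\hat\nu(x))$.
\end{proof}

Put $f(y):=1/R(y)$ for $y\ge1$ and $f(y):=0$ for $y<1$. This function is bounded.
Let
\[
I:=\int_0^\infty f(\xi(s))\,\dd s .
\]

\begin{lem}\label{lem:time}
We have $I<\infty$ $\P_x$-a.s.\ for every $x\ge0$. Under $\P_x$,
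$I/\varphi(x)\Rightarrow\varrho$ as $x\to\infty$.
\end{lem}

\begin{proof}
Let $m_n(x):=\E_x[I^n]$. Write $I^n$ as an $n$-fold integral and apply the Markov
property at the smallest of the $n$ times. This gives Kac's formula
\[
m_n=U(nfm_{n-1}),\qquad m_0=1 .
\]
We show by induction that $m_n$ is bounded on $[0,\infty)$ and that
$m_n\sim c_n\varphi^n$. Suppose this holds for $n-1$. Then $g:=nfm_{n-1}$ is
bounded, and $g\in\RV_{-\gamma}$ with $\gamma=\beta+(n-1)\delta=n\delta+\alpha$.
Moreover,
\[
G(x)\sim c_{n-1}\int_x^\infty n\varphi(y)^{n-1}\frac{V(y)}{yR(y)}\,\dd y
=c_{n-1}\varphi(x)^n .
\]
By Lemma \ref{lem:potential}, $m_n$ is bounded on $[0,\infty)$ and
\[
m_n\sim\frac{\Gamma(n\delta+1)}{\Gamma(n\delta+\alpha)}\,c_{n-1}\varphi^n=c_n\varphi^n .
\]
The method of moments (Section \ref{sec:laws}) completes the proof.
\end{proof}

Since $I<\infty$, we have $\{\T<\infty\}=S$ $\P_1$-a.s. The conditional law in
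Theorem \ref{thm:speed} is therefore $\Q$.

\subsubsection{From levels to times}

Put $M_t:=\bar X(\T-t)$. When $t<\T<\infty$, the definitions give
\begin{equation}\label{eq:switch}
\T-T_y^+>t\quad\Longrightarrow\quad M_t>y\quad\Longrightarrow\quad\T-T_y^+\ge t .
\end{equation}

\begin{lem}\label{lem:switch}
Let $y=y(t)\to\infty$ as $t\to0+$, and suppose that
$\varphi(Z_y)/t\Rightarrow W$ in $[0,\infty]$ under $\Q$. Take $\varrho$
independent of $W$. If almost surely the product $W\varrho$ is neither equal to
$1$ nor of the form $\infty\cdot0$, then
\[
\Q(M_t>y)\to\P(W\varrho>1).
\]
\end{lem}

\begin{proof}
Since $S_y\downarrow S$, the laws $\P_1(\cdot\,|\,S_y)$ converge to $\Q$ in total
variation. We may therefore compute weak limits under either of them. Let
$I_y:=\int_{\tau_y^+}^\infty f(\xi(s))\,\dd s$. By the strong Markov property,
under $\P_1(\cdot\,|\,S_y)$ and given $Z_y=z$, the variable $I_y$ has the law of
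$I$ under $\P_z$. For bounded continuous $h$, Lemma \ref{lem:time} gives
\[
\sup_{z\ge y}\big|\E_z[h(I/\varphi(z))]-\E[h(\varrho)]\big|\to0 .
\]
Since $Z_y\ge y$, it follows that
\[
\Big(\frac{\varphi(Z_y)}{t},\frac{I_y}{\varphi(Z_y)}\Big)\Rightarrow(W,\varrho),
\qquad\text{and so}\qquad \frac{I_y}{t}\Rightarrow W\varrho .
\]
The process $\xi$ eventually stays above $1$, so $\Q$-a.s.\ $I_y=\T-T_y^+$ for
all large $y$. Now apply \eqref{eq:switch}.
\end{proof}

\subsubsection{The three cases}

By Lemma \ref{lem:sup}, $X(\T-t)\sim M_t\to\infty$ $\Q$-a.s.\ as $t\to0+$. In
view of (R1), it is enough to prove the theorem with $M_t$ in place of $X(\T-t)$.
Put $x:=\varphi^{-1}(t)$. Each case is now a choice of the level $y$ in Lemma
\ref{lem:switch}.

\medskip
\noindent\textbf{Case 1: $\beta>\alpha>0$.}
Take $y=ax$ with $a>0$. Proposition \ref{prop:overshoot}(a) gives
$Z_y/x\Rightarrow a\chi_\alpha$, so $W=(a\chi_\alpha)^{-\delta}$ by (R1). Hence
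\[
\Q(M_t/x>a)\to\P\big(\varrho^{1/\delta}/\chi_\alpha>a\big)
\]
whenever $a$ is not an atom of $\varrho^{1/\delta}/\chi_\alpha$. This is the
required convergence in law.

\medskip
\noindent\textbf{Case 2: $\beta=\alpha>0$.}
Take $y=\varphi^{-1}(at)$ with $a>0$. Since $\varphi$ is slowly varying,
Proposition \ref{prop:overshoot}(a) and (R1) give
$\varphi(Z_y)/\varphi(y)\Rightarrow1$, so $W=a$. As $\varrho=1/\Gamma(\alpha)$,
the probability $\Q(\varphi(M_t)<at)$ tends to $1$ for $a>\Gamma(\alpha)$ and to
$0$ for $a<\Gamma(\alpha)$. That is, $\varphi(M_t)/t\to\Gamma(\alpha)$ in
probability.

\medskip
\noindent\textbf{Case 3: $\beta>\alpha=0$.}
Let $a\in(0,1)$, and for small $t$ define $y\ge1/q$ by $V(y)=aV(x)$. The function
$\varphi$ is decreasing with index $-\beta<0$. So Proposition
\ref{prop:overshoot}(b) gives $W=\zeta^{-\beta}$, which is $\infty$ with
probability $1-a$ and $0$ otherwise. Since $\varrho$ is exponential, it is
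positive, and
\[
\Q\big(V(M_t)/V(x)>a\big)\to1-a .
\]
Thus $V(M_t)/V(x)\Rightarrow\Lambda$, and
$\psi(1/M_t)/\psi(1/x)=V(x)/V(M_t)\Rightarrow1/\Lambda$. \qed

\subsection{The critical case and classical CSBPs}

We finish by justifying Remark \ref{rmk:correction}.

\begin{prop}\label{prop:false}
Suppose that $\mathbb H$ holds with $\alpha=\beta$, and that $\mathcal E<\infty$.
\begin{enumerate}
\item[(a)] If $\alpha<1$, there is no deterministic function $c$ such that
$X(\T-t)/c(t)\to1$ in $\Q$-probability as $t\to0+$.
\item[(b)] If $\alpha=1$, $R(y)=y$ and $\xi$ is a subordinator, then
$X(\T-t)/\varphi^{-1}(t)$ converges under $\Q$ to the standard exponential law.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Suppose that such a function exists. Then $y:=c(t)/2\to\infty$ and
$\Q(y<M_t\le4y)\to1$. On this event $Z_y\le M_t\le4y$. But Proposition
\ref{prop:overshoot}(a) gives $\Q(Z_y\le4y)\to\P(\chi_\alpha\le4)<1$, a
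contradiction.

(b) We use the computation made for $\alpha<1$ in \cite[Section 3.4]{LFZ}. Here
$X$ is a nondecreasing classical CSBP and $\Q=\P_1$. Its explosion time satisfies
$\P_z(\T>t)=e^{-zu_t}$, where $\int_0^{u_t}\dd\lambda/\Phi(\lambda)=t$; see
\cite{Grey} or \cite[Chapter 12]{Kyp}. The substitution $\lambda=1/y$ shows that
$u_t=1/x$ with $x=\varphi^{-1}(t)$. This law has no atoms. So \eqref{eq:switch},
the strong Markov property and Proposition \ref{prop:overshoot}(a) give, for
$a>0$ and $t\to0+$,
\[
\Q\big(X(\T-t)>ax\big)=\Q\big[e^{-Z_{ax}/x}\big]\to e^{-a}. \qedhere
\]
\end{proof}

\begin{rmk}
Both situations occur. For (a), take $\psi(\lambda)=-\lambda^\alpha$ and
$R(y)=y^\alpha\log^2(e+y)$. Then $\varphi(x)\sim1/\log x$, and Theorem
\ref{thm:speed} says that $t\log X(\T-t)\to1/\Gamma(\alpha)$ in probability. For
(b), take the compound Poisson process with L\'evy measure
$z^{-2}\log z\,\dd z$ on $(1,\infty)$. Then
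$\Phi(\lambda)\sim\frac12\lambda\log^2(1/\lambda)$ at $0$, so $\alpha=1$ and
$\mathcal E<\infty$.
\end{rmk}

\end{document}
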